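\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\qed}{\hfill \ensuremath{\Box}}
\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\title{A short proof that testing perfection is hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Alon and Fox proved that perfectness has no one-sided $\epsilon$-tester
with query complexity polynomial in $\epsilon^{-1}$. We give a short,
self-contained proof. The hard graph is defined by one distance rule on a
grid, and it is analyzed by the pigeonhole principle and the triangle
inequality. The same proof applies to every hereditary property that
contains all comparability graphs, other than the family of all graphs. We
also give a short proof, with a better bound, of their theorem that being a
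cograph can be tested with polynomially many queries.
\end{abstract}

\section{Introduction}

In graph property testing, which goes back to Goldreich, Goldwasser, and
Ron \cite{GGR}, one inspects a few pairs of vertices of a large graph and
tries to decide whether the graph has a given property or is far from having
it. Here an $n$-vertex graph is {\it $\epsilon$-far} from a property
$\mathcal{P}$ if it differs in at least $\epsilon n^2$ pairs from every
graph in $\mathcal{P}$ on the same vertex set.

A {\it one-sided $\epsilon$-tester} for $\mathcal{P}$ receives $n$ and
makes adjacency queries, which may be random and adaptive. It must always
accept a graph in $\mathcal{P}$, and must reject a graph that is
$\epsilon$-far from $\mathcal{P}$ with probability at least $2/3$. Following
\cite{AF}, we say that $\mathcal{P}$ is {\it easily testable} if a number of
queries polynomial in $\epsilon^{-1}$ suffices for all $n$, and that it is
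{\it hard} if not.

Alon and Shapira \cite{AS08} proved that every hereditary property can be
tested with a number of queries depending only on $\epsilon$. This number
need not be polynomial. The graphs that Ruzsa and Szemer\'edi \cite{RS}
built from Behrend's progression-free sets \cite{Be} show that
triangle-freeness is hard. Their construction was extended to other
forbidden subgraphs by Alon \cite{Al}, to forbidden induced subgraphs by
Alon and Shapira \cite{AS06}, and to finite forbidden families by
Gishboliner and Shapira \cite{GS21}. See \cite{GS25} for a survey.

A graph is {\it perfect} if the chromatic number equals the clique number in
each of its induced subgraphs. In particular, a perfect graph has no induced
$C_5$. A {\it comparability graph} is a graph whose edges have a transitive
orientation. Such graphs are perfect: they form a hereditary family, every
directed path spans a clique, and we may color each vertex by the length of
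the longest directed path ending at it. Our main purpose is to give a simple
proof of the following theorem of Alon and Fox \cite{AF}.

\begin{theorem}\label{main}
Perfectness and the property of being a comparability graph are both hard.
\end{theorem}

The plan of Alon and Fox, which we keep, is to find a graph that is far from
being induced $C_5$-free but has an orientation with very few violations of
transitivity. They start from the Behrend--Ruzsa--Szemer\'edi lower bound,
pass from a triangle cover to a triangle packing, take a random
tripartition, place the result inside a five-part graph, and greedily extend
the triangles to $5$-cycles any two of which share at most one vertex.

We write the graph down directly. Its vertices are grid points $(i,x)$, and
we think of $i$ as time and $x$ as position. Two points are adjacent if one
can travel between them at speed less than a threshold $\rho$, and
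nonadjacent if this takes speed more than $\rho$. This is the causal order
of Minkowski space, and it is transitive by the triangle inequality. The
pairs at speed exactly $\rho$ may be decided as we please, and transitivity
can then fail only on collinear triples. We use this freedom to draw a
forbidden graph along many lines. It does not matter which graph we draw, so
we obtain the following statement. Theorem \ref{main} follows by taking
$H=C_5$.

\begin{theorem}\label{general}
Let $H$ be a graph. Suppose that $\mathcal{P}$ contains all comparability
graphs and that every graph in $\mathcal{P}$ is induced $H$-free. Then there
is $c=c(H)>0$ such that, for all sufficiently small $\epsilon$ and all
$n \geq n_0(\epsilon,H)$, every one-sided $\epsilon$-tester for
$\mathcal{P}$ needs at least $(1/\epsilon)^{c\log(1/\epsilon)}$ queries on
$n$-vertex graphs.
\end{theorem}

The proof quotes no earlier result, but it borrows several ideas. Choosing a
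sphere with many lattice points and exploiting its strict convexity is due
to Behrend \cite{Be}. Copies of a graph are planted along arithmetic
progressions in \cite{RS,Al,AS06,GS21}. Alon, Moitra, and Sudakov \cite{AMS}
used graphs defined by distances in a grid to construct induced matchings.

Alon and Fox also proved a positive result. As in \cite{AF}, let $P_3$ be
the path with three edges. Graphs with no induced $P_3$ are called {\it
cographs}.

\begin{theorem}\label{cograph}
The property of being a cograph is easily testable.
\end{theorem}

Their proof uses a sample taken in two rounds, concentration of degrees, and
a union bound over exponentially many cuts of the first round. A second
proof, by Gishboliner and Shapira \cite{GS21}, goes through a regularity
lemma with polynomial bounds. We observe that a cut of a cograph can be
specified by two vertices, so that a union bound over triples of sampled
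vertices is enough. This also improves the query bound $O(\epsilon^{-16})$
of \cite{AF} to $O(\epsilon^{-12}\log^4(1/\epsilon))$.

Section \ref{hardsect} contains the whole proof of Theorems \ref{main} and
\ref{general}. Section \ref{easysect}, which is independent of it, proves
Theorem \ref{cograph}. The concluding remarks treat two-sided error and the
comparison with triangle-freeness. We write $[m]=\{1,\ldots,m\}$, and
$\|\cdot\|$ is the Euclidean norm. Constants are chosen for convenience.

\section{Perfectness is hard to test}\label{hardsect}

We first construct the graph, and then check that it defeats every tester.

\begin{theorem}\label{cone}
Let $H$ be a graph on $h \geq 3$ vertices, let $k \geq 2$ be an integer, and
let $n \geq N=h^{k^2+k+1}$. There is an $n$-vertex graph $G$ which is
$h^{-6k}$-far from being induced $H$-free, and in which, for every
$d \leq n$, a uniformly random set of $d$ vertices induces a comparability
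graph with probability at least $1-d^3h^{-k^2}$.
\end{theorem}

\begin{proof}
Suppose first that $n=N$. Put $m=h^k$. The squared length of a vector in
$[m]^k$ is an integer between $1$ and $km^2$, so some set
$S \subseteq [m]^k$ of at least $m^{k-2}/k$ vectors has a common length
$\rho>0$. Let $V(H)=\{0,\ldots,h-1\}$, and let $G$ have the $N$ vertices
$$V=\{0,\ldots,h-1\} \times [hm]^k \subset \mathbb{R}^{k+1}.$$
We call $i$ the {\it level} of the point $(i,x)$. Each level is an
independent set. For $i<j$, join $(i,x)$ to $(j,y)$ exactly when
$$\|x-y\|<(j-i)\rho, \qquad \mbox{or} \qquad
\|x-y\|=(j-i)\rho \ \mbox{ and } \ ij \in E(H).$$

For $x \in [m]^k$ and $s \in S$, the $h$ points $(i,x+is)$ with
$0 \leq i<h$ lie in $V$ and induce a copy of $H$. Any two of these points
determine $x$ and $s$, so no pair of vertices lies in two such copies. To
make $G$ induced $H$-free we must change a pair in each copy, and the number
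of copies is
$$m^k|S| \geq \frac{m^{2k-2}}{k}=\frac{N^2}{kh^{4k+2}} \geq 4h^{-6k}N^2,$$
since $h^{2k-2} \geq 9^{k-1} \geq 4k$.

Now orient each edge toward its higher level. Suppose that
$(i,x) \to (j,y) \to (l,z)$, but $(i,x)$ and $(l,z)$ are not adjacent. Then
\begin{equation}\label{triangle}
(l-i)\rho \leq \|z-x\| \leq \|y-x\|+\|z-y\| \leq (j-i)\rho+(l-j)\rho,
\end{equation}
so equality holds throughout. Hence $y-x$ and $z-y$ have the same direction
and have lengths $(j-i)\rho$ and $(l-j)\rho$. That is, $y-x=(j-i)s$ and
$z-y=(l-j)s$ for some vector $s$. The three points are therefore {\it
aligned}, by which we mean that they are collinear and on different levels.
Thus every set with no aligned triple induces a comparability graph.

Two points lie in at most $h-2$ aligned triples, one for each remaining
level. So a random triple is aligned with probability at most
$(h-2)/(N-2) \leq h/N$, and a random $d$-set contains an aligned triple with
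probability at most $\binom{d}{3}h/N \leq d^3h^{-k^2}/6$. This settles the
case $n=N$.

For larger $n$ we take the usual blow-up. Let
$t=\lfloor n/N \rfloor \geq n/(2N)$, and replace each point by an
independent set of $t$ or $t+1$ twins, using $n$ vertices in all. Taking $t$
twins of each point, each planted copy of $H$ gives $t^h$ induced copies, of
which one change destroys at most $t^{h-2}$. So at least
$4h^{-6k}N^2t^2 \geq h^{-6k}n^2$ changes are needed. Transitivity still
fails only on triples lying over aligned points, and a random triple does so
with probability at most $(h-2)(t+1)/(n-2) \leq 2h/N$. The probability bound
above therefore at most doubles.
\end{proof}

We deduce Theorem \ref{general} by the standard relabeling argument (see
\cite{GT}). As $H$ is not a comparability graph, it has $h \geq 3$ vertices.
Let $\epsilon \leq h^{-12}$ and
$k=\lfloor \frac{1}{6}\log_h(1/\epsilon) \rfloor$. The graph $G$ of Theorem
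\ref{cone} is then $\epsilon$-far from $\mathcal{P}$. Run a one-sided
$\epsilon$-tester that makes at most $q$ queries on a uniformly random
relabeling of $G$. Each time the tester names a new label, the corresponding
vertex is uniform among those not yet met. After padding with further random
vertices, all queries thus lie inside a uniformly random set $W$ of
$\min(2q,n)$ vertices. If the induced subgraph $G[W]$ is a comparability
graph, then so is $G[W]$ together with $n-|W|$ isolated vertices. That graph
gives the same answers, so the tester must accept. Hence
$2/3 \leq (2q)^3h^{-k^2}$, and
$$q \geq \tfrac{1}{3}h^{k^2/3} \geq (1/\epsilon)^{c\log(1/\epsilon)}$$
for a suitable $c=c(h)>0$ and all sufficiently small $\epsilon$. This proves
Theorem \ref{general}, and with it Theorem \ref{main}. \qed

\section{Testing cographs}\label{easysect}

We use Seinsche's theorem \cite{Sei}: if a cograph has at least two
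vertices, then it or its complement is disconnected. Since $P_3$ is
self-complementary, the complement of a cograph is a cograph. Following
\cite{AF}, a {\it $\beta$-cut} of a graph is a partition of its vertex set
into nonempty sets $A,B$ for which the edge density $e(A,B)/(|A||B|)$ is at
most $\beta$ or at least $1-\beta$. Write $N[v]$ for the set consisting of
$v$ and its neighbors. For $0<\beta<1/2$, put
$$\ell=\lceil 60\beta^{-2}\ln(1/\beta) \rceil, \qquad r=r(\beta)=2\ell+3.$$
From $\ln x \leq x/e$ we get $r \leq 50\beta^{-3} \leq \beta^{-9}$.

The next proof is a sample compression argument in the sense of Littlestone
and Warmuth \cite{LW}. Short lists of sampled vertices play a similar role
in the container approach to testing \cite{CSY}.

\begin{theorem}\label{nocut}
If a graph $G=(V,E)$ on $n \geq 2$ vertices has no $\beta$-cut, then it has
at least $n^4/(2r^4)$ induced copies of $P_3$.
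\end{theorem}

\begin{proof}
Choose $x_1,\ldots,x_r \in V$ uniformly and independently, and let $R$ be
the set they form. A given $4$-set lies in $R$ with probability at most
$(r/n)^4$. It therefore suffices to show that $G[R]$ is a cograph with
probability at most $1/2$.

Suppose that $G[R]$ is a disconnected cograph, and let $K$ be one of its
components. Then $K=R \cap (N[u] \cup N[v])$ for some $u,v \in K$. This is
clear if $|K|=1$, and otherwise it is the familiar fact that a connected
cograph has a dominating edge: by Seinsche's theorem $K$ splits into two
nonempty sets complete to each other, and we take one vertex from each. So
there are indices $i,j,p$, possibly with $i=j$, such that the sets
$A=N[x_i] \cup N[x_j]$ and $B=V \setminus A$ satisfy
\begin{equation}\label{event}
x_p \in B, \mbox{ and no edge of $G[R]$ joins $A$ to $B$.}
\end{equation}

Fix $i,j,p$, and condition on values of $x_i,x_j,x_p$ with $x_p \in B$. We
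claim that for two further random vertices $y,z$, the set $\{x_p,y,z\}$
spans an edge between $A$ and $B$ with probability at least $\beta^2/2$. No
single vertex is a side of a $\beta$-cut, so $|N[v]|>\beta n$ for every $v$,
and in particular $|A|>\beta n$. If $|B| \geq \beta n/2$, then
$e(A,B)>\beta|A||B| \geq \beta^2n^2/4$, and $yz$ is one of these edges with
probability at least $\beta^2/2$. If $|B|<\beta n/2$, then $x_p$ has more
than $\beta n/2$ neighbors in $A$, and $y$ is one of them with probability
at least $\beta/2$. This proves the claim.

The rest of the sample contains $\ell$ independent pairs $y,z$, so
(\ref{event}) has probability at most $(1-\beta^2/2)^{\ell} \leq
\beta^{30}$. Summing over $i,j,p$, we see that $G[R]$ is a disconnected
cograph with probability at most $r^3\beta^{30} \leq \beta^3 \leq 1/8$. The
same holds for the complement of $G$, which also has no $\beta$-cut.
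Finally, $|R|=1$ with probability $n^{1-r} \leq 1/4$. By Seinsche's theorem,
one of these three events occurs whenever $G[R]$ is a cograph.
\end{proof}

The remaining step is the decomposition used in \cite{AF}.

\begin{theorem}\label{removal}
Let $0<\epsilon<1/2$ and $\delta=\epsilon^4/(2r(\epsilon)^4)$. An $n$-vertex
graph $G$ that is $\epsilon$-far from being a cograph has at least
$\delta n^4$ induced copies of $P_3$.
\end{theorem}

\begin{proof}
By Theorem \ref{nocut}, it is enough to find an induced subgraph on at least
$\max(2,\epsilon n)$ vertices with no $\epsilon$-cut. Suppose there is none.
Starting with $V(G)$, repeatedly split any part of at least this size along
an $\epsilon$-cut, and make the cut empty or complete, whichever is cheaper.
Each pair is separated at most once, so this costs at most
$\epsilon\binom{n}{2}$ changes. Then delete the edges inside the final
parts, of which there are at most $\epsilon n^2/2$. Both $P_3$ and its
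complement are connected, so an induced $P_3$ cannot be split by an empty or
complete cut. We have thus reached a cograph with fewer than $\epsilon n^2$
changes, a contradiction.
\end{proof}

To test for cographs, examine $\lceil 2/\delta \rceil$ independent random
$4$-sets and reject if one of them induces $P_3$. Cographs are never
rejected, and an $\epsilon$-far graph is accepted with probability at most
$e^{-2}<1/3$. The number of queries is
$O(1/\delta)=O(\epsilon^{-12}\log^4(1/\epsilon))$, which proves Theorem
\ref{cograph}. \qed

\section{Concluding Remarks}

The construction of Section \ref{hardsect} also gives Theorem \ref{main} for
testers that may err with probability $1/3$ on both sides. Take $H=C_5$, and
call $(i,x),(j,y)$ a {\it tie} if $i<j$ and $\|x-y\|=(j-i)\rho$. Toss a fair
coin for each line that contains a tie, and define two random graphs that
agree with $G$ except on ties. In $G_0$, all ties on a line are edges if its
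coin shows heads, and none are otherwise. In $G_1$, they follow $H$ for
heads and the complement of $H$ for tails. By (\ref{triangle}), a violation
of transitivity consists of three ties on one line, exactly two of which are
edges, so $G_0$ is always a comparability graph. As $C_5$ is
self-complementary, $G_1$ is always $5^{-6k}$-far from being induced
$C_5$-free. In a set of points with no aligned triple, distinct ties lie on
distinct lines, so in both graphs they are edges independently with
probability $1/2$. After blowing up and randomly relabeling, the
probabilities that a $q$-query tester accepts $G_0$ and $G_1$ thus differ by
at most $(2q)^35^{-k^2}$. They must differ by at least $1/3$, which gives a
lower bound of the same form as before.

Our proof bypasses triangle-freeness, so it does not by itself give the
further conclusion of \cite{AF} that perfectness is at least as hard to test
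as triangle-freeness. For completeness we show that their five-part
construction yields this quickly if counting replaces the greedy packing.
Let $T$ be an $n$-vertex graph that is $\epsilon$-far from being
triangle-free, and take five copies $A,B,C,U,W$ of its vertex set. Put in
the arcs from $A$ to $B$ and from $B$ to $C$ that correspond to edges of
$T$, the arcs from $A$ to $C$ that do not, and all arcs from $U$ to $C$,
from $U$ to $W$, and from $A$ to $W$. Let $G$ be the underlying graph. Every
directed path with two arcs has its middle vertex in $B$, so transitivity
fails only over triangles of $T$. A random $d$-set of $G$ projects to a set
of at most $d$ vertices of $T$ that is uniform given its size. It therefore
induces a comparability graph at least as often as a random $d$-set of $T$
is triangle-free.

On the other hand, a maximal family of edge-disjoint triangles in $T$ has at
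least $\epsilon n^2/3$ members. Ordering each triangle and taking its three
cyclic shifts gives $t \geq \epsilon n^2$ triples in $A \times B \times C$,
any two of which share at most one vertex. Consequently $t \leq n^2$, and
each vertex is in at most $n$ triples. Adding any vertex of $U$ and any
vertex of $W$ to a triple gives an induced $C_5$. There are $tn^2$ such
cycles, and each pair of vertices lies in at most $n^2$ of them. So $G$ is
$\epsilon/25$-far from being induced $C_5$-free, which recovers the
reduction of \cite{AF}. We do not know whether every property covered by
Theorem \ref{general} admits such a reduction.

Finally, Alon and Fox asked whether induced $C_4$-freeness is easily
testable. Recent preprints of Yoshida \cite{Yo} and of Lu, Fan, and Zhou
\cite{LFZ} answer this in the affirmative. It would be interesting to find a
proof along the lines of Section \ref{easysect}.

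\end{document}
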